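\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{question}[proposition]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\dist}{dist}

\title[Mean dimension without rational curves]{Brody curves of positive mean dimension in symplectic manifolds without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov conjectured that a projective manifold must contain a rational curve as soon as its space of Brody curves has positive mean dimension. We show that the symplectic version of this statement fails in every even dimension at least six. There are counterexamples on tori. From dimension eight on, they can be chosen arbitrarily $C^\infty$-close to an abelian variety. On other manifolds they fill an open set of almost complex structures, so that no genericity assumption restores the statement.
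\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a compact almost complex manifold with a Hermitian metric. A {\em Brody curve} is a $J$-holomorphic map $f:\C\to M$ such that $|df|\leq 1$ (see \cite{Bro78}). These curves form a compact space $\B(M,J)$, on which $\C$ acts by translations. Gromov \cite{Gro99} introduced the {\em mean dimension} $\mdim\B(M,J)$, which counts the parameters of a Brody curve per unit area of the source. He showed that it is positive for a projective manifold containing a rational curve, and proposed the converse (see also the discussion in \cite{Tsu08}):

\begin{conjecture}[Gromov]\label{conj:gromov}
A complex projective manifold whose space of Brody curves has positive mean dimension contains a rational curve.
\end{conjecture}

The two extreme cases are well understood. In a complex torus the Brody curves are affine, and the mean dimension vanishes. For $\PP^n$ it equals $2(n+1)$ times the maximal energy density, by the work of Matsuo--Tsukamoto \cite{MT15} and Tsukamoto \cite{Tsu18}. Mean dimension for spaces of pseudoholomorphic maps was studied by Gournay \cite{Gou08}, by means of gluing constructions involving spheres.

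\medskip

Some global hypothesis is needed in Conjecture~\ref{conj:gromov}: Tsukamoto \cite{Tsu08} showed that the statement fails for Hopf manifolds. These manifolds carry no symplectic form. Now, a symplectic form taming $J$ is what bounds the area of curves in a homology class, and makes spheres appear when a family of such curves degenerates \cite{Gro85}. This leaves the following symplectic version of the conjecture, which to our knowledge has not been answered. By a {\em rational curve} we mean a non-constant $J$-holomorphic map $\PP^1\to M$.

\begin{question}\label{q:main}
Let $(M,\omega)$ be a closed symplectic manifold, and let $J$ be tamed by $\omega$, or even compatible with $\omega$. If $\mdim\B(M,J)>0$, must $(M,J)$ contain a rational curve? Is this true at least for generic $J$, or for $J$ close to a projective structure?
\end{question}

We answer all three parts negatively. For $J$ tamed by $\omega$, we always use the metric $|v|^2=\omega(v,Jv)$. Recall that if $\omega$ vanishes on $\pi_2(M)$, then no such $J$ has a rational curve, since a rational curve has positive area. This applies to all symplectic submanifolds of a torus.

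\begin{theorem}\label{thm:large}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n\geq6$ containing an embedded symplectic $2$-torus. For every $m>0$, there exists an $\omega$-compatible $J$ such that $\mdim\B(M,J)\geq m$.

In particular, the standard symplectic torus of dimension $2n\geq 6$ carries compatible almost complex structures with arbitrarily large mean dimension and no rational curve.
\end{theorem}

Pseudoholomorphic lines in almost complex tori were studied by Moser \cite{Mos95}, for small perturbations of a constant structure, and by Bangert \cite{Ban98}, who proved that every tame structure admits one. Our second result shows that an arbitrarily small perturbation can create a family of lines of positive mean dimension.

\begin{theorem}\label{thm:small}
Let $n\geq4$, and let $(M,\omega,J_0)$ be the abelian variety $(\C/\Z[i])^n$ with its standard flat K\"ahler structure. There exist a smooth family $(J_t)_{|t|\leq1}$ of $\omega$-compatible almost complex structures passing through $J_0$, and a constant $c>0$, such that
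\[
\mdim\B(M,J_t)\geq c\,t^2 .
\]
\end{theorem}

The structures in these two theorems are very special, and their curves have no reason to survive a perturbation. On other manifolds, the phenomenon is stable.

\begin{theorem}\label{thm:open}
Let $n\geq3$, let $N$ be a smooth ample divisor in an abelian variety of dimension $n$, and let $M=(\C/\Z[i])\times N$. There exist a K\"ahler form $\omega$ on $M$ vanishing on $\pi_2(M)$, and an $\omega$-compatible structure $J_*$, with the following property. Every almost complex structure $J$ sufficiently $C^\infty$-close to $J_*$ has no rational curve and satisfies $\mdim\B(M,J)>0$.
\end{theorem}

Let us be precise about the scope of these results. They concern almost complex structures, and say nothing about Conjecture~\ref{conj:gromov} itself. They also leave Question~\ref{q:main} open in real dimension four.

\medskip

All our Brody curves are bounded deformations of the universal cover of an elliptic curve, or of a flat line. The main point is that a symplectic neighborhood of a torus only remembers the {\em degree} of the normal bundle. In rank at least two, we may therefore choose a holomorphic structure on this bundle with a summand of arbitrarily large degree, and the bounded sections of this summand over $\C$ provide the parameters. A similar mechanism produces the flat bands of the chiral model of twisted bilayer graphene \cite{TKV19}. For Theorem~\ref{thm:small}, we use one more complex dimension to slow down the rotation of the summand. For Theorem~\ref{thm:open}, we arrange that the whole tangent bundle be positive along the torus. We then adapt Tsukamoto's idea of deforming elliptic Brody curves \cite{Tsu09}, allowing $J$ to vary as well.

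\subsection{Organization of the article}
\begin{enumerate}
\item Section~\ref{sec:prelim} fixes the definitions and collects the tools: a lower bound for mean dimension, two facts on positive line bundles, and the construction of compatible structures from metrics.
\item Section~\ref{sec:models} states the two propositions on neighborhoods of tori from which Theorems~\ref{thm:large} and~\ref{thm:open} follow, and derives these theorems.
\item Section~\ref{sec:constructions} contains the proofs of Proposition~\ref{prop:stable} and of Theorem~\ref{thm:small}.
\item Section~\ref{sec:annex} is an annex, where we prove the facts on line bundles by explicit formulas.
\end{enumerate}

\section{Mean dimension, line bundles and compatible structures}\label{sec:prelim}

\subsection{Mean dimension}
We write $z=x+iy$, and $|df|=|\partial_xf|$ for a $J$-holomorphic map $f$. Such a map is smooth as soon as it is of class $C^1$, and $\B(M,J)$ is compact for the topology of locally uniform convergence (see \cite[Appendix B]{MS12}). This topology is defined by each of the distances
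\[
D(f,h)=\sum_{j\geq1}2^{-j}\max_{|z|\leq j}\dist(f(z),h(z)),
\qquad
D_R(f,h)=\sup_{b\in[0,R]^2}D\big(f(\cdot+b),h(\cdot+b)\big).
\]
Note that $D_R(f,h)\geq\dist(f(b),h(b))$ for every $b\in[0,R]^2$.

For a compact metric space, $\Widim_\epsilon$ is the least dimension of a finite polyhedron to which the space maps continuously with fibers of diameter at most $\epsilon$. One sets
\[
\mdim\B(M,J)=\lim_{\epsilon\to0}\ \lim_{R\to\infty}\frac{\Widim_\epsilon(\B(M,J),D_R)}{R^2}.
\]
We will use the following form of Lebesgue's covering theorem (see \cite{Gro99,LW00}):
\begin{equation}\label{eq:lebesgue}
\Widim_\epsilon([0,1]^q,\|\cdot\|_\infty)=q\qquad(0<\epsilon<1).
\end{equation}
It gives the standard way of bounding mean dimension from below.

\begin{lemma}\label{lem:sampling}
Let $s,K,c>0$, and let $\Lambda=s\Z[i]$. Assume that for every finite subset $F\subset\Lambda$, there is a continuous family $(f_a)_{a\in[0,1]^F}$ of $J$-holomorphic maps $\C\to M$ such that
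\[
|df_a|\leq K,\qquad
\max_{\lambda\in F}\dist(f_a(\lambda),f_{a'}(\lambda))\geq c\,\|a-a'\|_\infty .
\]
Then $\mdim\B(M,J)\geq(Ks)^{-2}$.
\end{lemma}

\begin{proof}
Take $F=\Lambda\cap[0,R/K]^2$, so that $|F|\geq R^2/(Ks)^2$. The maps $h_a(z)=f_a(z/K)$ are Brody curves, and $D_R(h_a,h_{a'})\geq c\|a-a'\|_\infty$. A map on $(\B(M,J),D_R)$ with fibers of diameter at most $\epsilon<c$ thus induces a map on $[0,1]^F$ with fibers of diameter at most $\epsilon/c<1$. By \eqref{eq:lebesgue}, we get $\Widim_\epsilon(\B(M,J),D_R)\geq|F|$.
\end{proof}

\subsection{Bounded sections of positive line bundles}
Let $E=\C/\Gamma$ be an elliptic curve with covering map $p:\C\to E$, and let $V$ be a Hermitian holomorphic vector bundle on $E$. Cover $E$ by finitely many small discs, and choose holomorphic trivializations of $V$ over slightly larger discs. Lifting these to $\C$ and taking suprema over all lifts, we obtain Banach spaces
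\[
\mathcal{C}^0(V)=C_b^{0,1/2}(\C,p^*V),\qquad \mathcal{C}^1(V)=C_b^{1,1/2}(\C,p^*V)
\]
of uniformly H\"older sections. We trivialize $(0,1)$-forms by $d\bar z$, so that $\dbar$ is a bounded operator $\mathcal{C}^1(V)\to\mathcal{C}^0(V)$. For $\Lambda\subset\C$, we denote by $\ell^\infty(\Lambda,V)$ the space of bounded sections of $p^*V$ over $\Lambda$.

\begin{lemma}\label{lem:fock}
Let $L$ be a line bundle of positive degree on $E$. Let $\kappa=\pi\deg L/\mathrm{area}(E)$, and let $\Lambda=s\Z[i]$ with $s\geq3/\sqrt{\kappa}$.
\begin{enumerate}
\item There is a bounded linear map $S:\ell^\infty(\Lambda,L)\to\mathcal{C}^1(L)$ such that $\dbar Sa=0$ and $(Sa)|_\Lambda=a$ for all $a$.
\item There is a bounded linear map $G:\mathcal{C}^0(L)\to\mathcal{C}^1(L)$ such that $\dbar G\eta=\eta$ for all $\eta$.
\end{enumerate}
\end{lemma}

This is a classical statement on Bargmann--Fock spaces (see \cite{SW92} for sharp interpolation results). We prove it in Section~\ref{sec:annex}.

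In what follows, we fix a unit vector in the fiber over each point of $\Lambda$. For $F\subset\Lambda$ finite, this identifies $[0,1]^F$ isometrically with a subset of the unit ball of $\ell^\infty(\Lambda,L)$, consisting of sections which vanish outside $F$. We do the same for bundles of higher rank.

\subsection{Compatible structures}\label{sec:polar}
Let $g$ be a Riemannian metric on $(M,\omega)$, and define an endomorphism $A$ of $T_M$ by $\omega=g(A\,\cdot,\cdot)$. Then
\[
\mathcal{J}(g)=A(-A^2)^{-1/2}
\]
is an $\omega$-compatible almost complex structure, whose value at a point depends smoothly on the value of $g$ at that point \cite[Section 2.5]{MS17}. We will need the following property.

\begin{lemma}\label{lem:polar}
Let $W\subset T_{M,x}$ be a symplectic subspace with a compatible complex structure $I$. Assume that $g|_W=\omega(\cdot,I\,\cdot)$, and that $W$ is $g$-orthogonal to its symplectic complement $W^\omega$. Then $\mathcal{J}(g)$ preserves $W$ and restricts to $I$ on it.
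\end{lemma}

\begin{proof}
For $v\in W$, the linear forms $\omega(v,\cdot)$ and $g(Iv,\cdot)$ agree on $W$, and both vanish on $W^\omega$. Hence $A|_W=I$.
\end{proof}

\section{Neighborhoods of symplectic tori}\label{sec:models}

The first proposition allows us to copy a neighborhood of an elliptic curve into a symplectic manifold, subject to a single numerical condition.

\begin{proposition}\label{prop:implant}
Let $T$ be an embedded symplectic $2$-torus in a closed symplectic manifold $(M,\omega)$ of dimension $2n$. Let $E$ be a smooth elliptic curve in a K\"ahler manifold $(Y,\omega_Y)$ of complex dimension $n$, not necessarily compact, with $\omega_Y$ scaled so that $\int_E\omega_Y=\int_T\omega$. Assume that
\[
c_1(T_Y)\cdot E=c_1(T_M)\cdot T.
\]
Then there exist an $\omega$-compatible structure $J$ on $M$ and an open embedding of a neighborhood of $E$ into $(M,\omega,J)$ which is both symplectic and holomorphic.
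\end{proposition}

\begin{proof}
By Moser's theorem on area forms, there is a symplectomorphism $E\to T$. The two symplectic normal bundles have the same rank and the same degree, so they are isomorphic over this map. The symplectic neighborhood theorem \cite[Section 3.4]{MS17} says that under these conditions the map extends to a symplectomorphism $\psi:U\to U'$ between neighborhoods of $E$ and $T$.

Choose a Riemannian metric $g$ on $M$ which agrees near $T$ with the image under $\psi$ of the K\"ahler metric of $Y$, and let $J=\mathcal{J}(g)$. By Lemma~\ref{lem:polar}, applied to the whole tangent space, $\psi$ is holomorphic near $E$.
\end{proof}

The second proposition will be proved in Section~\ref{sec:stability}.

\begin{proposition}\label{prop:stable}
Let $E$ be a smooth elliptic curve in a K\"ahler manifold $Y$, such that $T_Y|_E$ is a direct sum of holomorphic line bundles of positive degree. Let $(M,\omega)$ be a closed symplectic manifold with a tame structure $J_*$, and assume that a neighborhood of $E$ is biholomorphic to an open subset of $(M,J_*)$. Then $\mdim\B(M,J)>0$ for every $J$ sufficiently $C^\infty$-close to $J_*$.
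\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $T\subset M$ be the given torus and $\alpha$ its area, and let $E=\C/\sqrt{\alpha}\,\Z[i]$. Fix an integer $k\geq1$. Since $n\geq 3$, we may form the Hermitian holomorphic bundle of rank $n-1$
\[
V=L\oplus L'\oplus\mathcal{O}_E^{\oplus(n-3)},\qquad \deg L=k,\quad \deg L'=c_1(T_M)\cdot T-k.
\]
On the total space of $V$, the closed $(1,1)$-form
\[
\omega_Y=dx\wedge dy+\tfrac{i}{2}\,\partial\dbar|v|^2
\]
is positive along the zero section $E$, hence on a neighborhood $Y$ of it. We have $c_1(T_Y)\cdot E=\deg V=c_1(T_M)\cdot T$. Proposition~\ref{prop:implant} gives a compatible structure $J$, and identifies a closed disc bundle $\{|v|\leq r\}$ holomorphically and isometrically with a subset of $M$. By compactness, there is $c_0>0$ such that
\begin{equation}\label{eq:bilip}
\dist(v,v')\geq c_0|v-v'|
\end{equation}
whenever $v,v'$ lie in the same fiber of this disc bundle.

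Apply Lemma~\ref{lem:fock}~(1) to $L$, with $\kappa=\pi k/\alpha$ and $s=3/\sqrt\kappa$. For $\delta>0$ and $a\in[0,1]^F$, the holomorphic section $\delta Sa$ of $p^*L$ defines a holomorphic map $f_a$ from $\C$ to the total space of $L\subset V$. As $\delta\to0$, these maps converge to $p$ in the uniform $C^1$ sense, uniformly in $F$ and $a$. Since $|dp|=1$, we may fix $\delta$ such that all the $f_a$ take values in the disc bundle and satisfy $|df_a|\leq2$. Moreover $f_a(\lambda)=\delta a_\lambda$ for $\lambda\in F$, so \eqref{eq:bilip} shows that Lemma~\ref{lem:sampling} applies with $K=2$ and $c=c_0\delta$. Thus
\[
\mdim\B(M,J)\geq\frac{1}{4s^2}=\frac{\pi k}{36\,\alpha},
\]
and $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $\mathcal{A}$ be the abelian variety containing $N$, and let $E=\C/\Z[i]$.

\medskip
\noindent{\em Step 1. A symplectic torus of positive Chern number.}
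The group $H_2(\mathcal{A},\Z)=\bigwedge^2\pi_1(\mathcal{A})$ is generated by the classes $\gamma_1\wedge\gamma_2$, and $N$ is ample. We may thus choose $\gamma_1,\gamma_2\in\pi_1(\mathcal{A})$ such that $e:=-[N]\cdot(\gamma_1\wedge\gamma_2)$ is nonzero. Replacing $\gamma_1$ by a positive or negative multiple, we may assume that $e$ is even and that $e\geq4n$.

Since $n\geq3$, the Lefschetz hyperplane theorem gives $\pi_1(N)\cong\pi_1(\mathcal{A})$. Hence $\gamma_1$ and $\gamma_2$ commute in $\pi_1(N)$, and there is a smooth map $u:E\to N$ sending an oriented basis of $\pi_1(E)$ to $(\gamma_1,\gamma_2)$. Its class in $H_2(\mathcal{A},\Z)$ is $\gamma_1\wedge\gamma_2$. By adjunction $c_1(T_N)=-[N]|_N$, so that $\int_Eu^*c_1(T_N)=e$.

Let $\omega_{\mathcal{A}}$ be a flat K\"ahler form on $\mathcal{A}$, and put
\[
\omega=\rho\,dx\wedge dy+\omega_{\mathcal{A}}|_N\qquad(\rho>0).
\]
This K\"ahler form on $M=E\times N$ is restricted from the torus $E\times\mathcal{A}$, so it vanishes on $\pi_2(M)$. For $\rho$ large, $\rho\,dx\wedge dy+u^*\omega_{\mathcal{A}}$ is a positive area form on $E$. The graph $T$ of $u$ is then an embedded symplectic torus, with $c_1(T_M)\cdot T=e$.

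\medskip
\noindent{\em Step 2. The model.}
Choose $b\in E$ with $2b\neq0$, and let $\varphi_1(z)=\wp(z)$ and $\varphi_2(z)=\wp(z-b)$. If two distinct points $z,z'$ had the same image under $(\varphi_1,\varphi_2)$, we would have both $z+z'=0$ and $z+z'=2b$, which is impossible. The critical points of $\varphi_1$ and $\varphi_2$ are given by $2z=0$ and $2z=2b$ respectively, so none is common to both. Thus $(\varphi_1,\varphi_2)$ is an embedding.

Elliptic functions exist in every degree at least $2$. Since $e$ is even and $e\geq 4n$, we may choose non-constant $\varphi_3,\dotsc,\varphi_n$ such that $2\sum_{j=1}^n\deg\varphi_j=e$. This embeds $E$ in $Y=(\PP^1)^n$, and
\[
T_Y|_E=\bigoplus_{j=1}^n\varphi_j^*\,\mathcal{O}_{\PP^1}(2)
\]
is a sum of positive line bundles, of total degree $e$.

\medskip
\noindent{\em Step 3. Conclusion.}
Proposition~\ref{prop:implant} provides a compatible structure $J_*$ satisfying the hypothesis of Proposition~\ref{prop:stable}. Every $J$ close to $J_*$ therefore has $\mdim\B(M,J)>0$. Such a $J$ is still tamed by $\omega$, so it has no rational curve.
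\end{proof}

\section{Main constructions}\label{sec:constructions}

\subsection{Proof of Proposition~\ref{prop:stable}}\label{sec:stability}
We identify a neighborhood of $E$ in $Y$ with its image in $M$, and we let $V=T_Y|_E$.

\medskip
\noindent{\em Step 1. The linear problem.}
For $s$ large enough, Lemma~\ref{lem:fock} applies to all the summands of $V$ with the same lattice $\Lambda=s\Z[i]$. We still denote by $S$ and $G$ the direct sums of the resulting operators. Let $Z=\mathcal{C}^0(V)\times\ell^\infty(\Lambda,V)$, with the maximum of the two norms. The operator
\[
\mathcal{C}^1(V)\longrightarrow Z,\qquad \xi\longmapsto(\dbar\xi,\xi|_\Lambda)
\]
has the bounded right inverse
\[
P(\eta,a)=G\eta+S\big(a-(G\eta)|_\Lambda\big).
\]

\medskip
\noindent{\em Step 2. The nonlinear operator.}
We use the exponential map and the Levi-Civita connection $\nabla$ of the K\"ahler metric of $Y$. For $\xi$ in a small ball of $\mathcal{C}^1(V)$, let $f_\xi(z)=\exp_{p(z)}\xi(z)$, and let $\Pi_\xi$ be the parallel transport from $f_\xi(z)$ back to $p(z)$ along the defining geodesic. Set
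\[
\mathcal{F}_J(\xi)=\tfrac12\,\Pi_\xi\big(\partial_xf_\xi+J(f_\xi)\,\partial_yf_\xi\big).
\]
Then $f_\xi$ is $J$-holomorphic if and only if $\mathcal{F}_J(\xi)=0$.

In each of the lifted trivializations, this operator has the form
\[
\mathcal{F}_J(\xi)=A_J(z,\xi)\,\partial_x\xi+B_J(z,\xi)\,\partial_y\xi+C_J(z,\xi),
\]
where the coefficients are smooth and depend continuously on $J$ for the $C^\infty$ topology. Up to translation by the periods of $E$, only finitely many such expressions occur, so all bounds on the coefficients are uniform over $\C$. H\"older spaces are Banach algebras, so $\mathcal{F}_J$ is a $C^1$ map with values in $\mathcal{C}^0(V)$, and both $\mathcal{F}_J(\xi)$ and its differential are jointly continuous in $(J,\xi)$.

We have $\mathcal{F}_{J_*}(0)=0$. Near $E$, the connection $\nabla$ is torsion-free, preserves $J_*$, and is the Chern connection of $T_Y$. Hence
\[
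d\mathcal{F}_{J_*}(0)\,\xi=\tfrac12(\nabla_x\xi+J_*\nabla_y\xi)=\dbar\xi .
\]

\medskip
\noindent{\em Step 3. A fixed point argument.}
For $\zeta\in Z$ small, let
\[
\Theta_J(\zeta)=\zeta-\big(\mathcal{F}_J(P\zeta),(P\zeta)|_\Lambda\big).
\]
By the previous steps, $\Theta_{J_*}(0)=0$ and $d\Theta_{J_*}(0)=0$. For every small enough $r>0$, there is thus a neighborhood $\mathcal{U}$ of $J_*$ such that
\[
\|\Theta_J(0)\|\leq\frac r4,\qquad \|d\Theta_J(\zeta)\|\leq\frac12\qquad(J\in\mathcal{U},\ \|\zeta\|\leq r).
\]
Fix such an $r$, and a tame $J\in\mathcal{U}$. For $a$ in the unit ball of $\ell^\infty(\Lambda,V)$, the map $\zeta\mapsto\Theta_J(\zeta)+(0,ra/4)$ is a contraction of the closed ball of radius $r$. Its fixed point $\zeta_a$ is a Lipschitz function of $a$. The section $\xi_a=P\zeta_a$ satisfies
\[
\mathcal{F}_J(\xi_a)=0,\qquad \xi_a|_\Lambda=\frac r4\,a,\qquad \|\xi_a\|_{\mathcal{C}^1(V)}\leq r\|P\|.
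\]

The maps $f_{\xi_a}$ are therefore $J$-holomorphic, depend continuously on $a$, and have derivatives bounded independently of $a$. If $r$ was chosen small enough, the exponential maps are uniformly bi-Lipschitz embeddings of the balls of radius $r/4$ in the fibers of $V$. This gives $c>0$ such that
\[
\dist(f_{\xi_a}(\lambda),f_{\xi_{a'}}(\lambda))\geq c\,|a_\lambda-a'_\lambda|\qquad(\lambda\in\Lambda).
\]
We conclude by Lemma~\ref{lem:sampling}. \qed

\subsection{Proof of Theorem~\ref{thm:small}}
Let $E=\C/\Z[i]$. We write $M=E\times E\times E^2\times E^{n-4}$, with local coordinates $z$, $w$ and $v$ on the first three factors. We denote the flat metric by $g_0$.

\medskip
\noindent{\em Step 1. A K\"ahler disc bundle inside the flat torus.}
Choose a smooth map $\ell:E\to\PP^1$ of degree $-1$. The bundle $L=\ell^*\mathcal{O}(-1)$ is a smooth complex line subbundle of $E\times\C^2$, of degree $1$. We view it as a bundle over the second factor of $M$.

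The standard Hermitian product of $\C^2$, taken linear in its first variable, induces a metric on $L$. Projecting the trivial connection orthogonally gives a unitary connection $\nabla$ on $L$. As the base is a curve, $\nabla^{0,1}$ defines a holomorphic structure on $L$, and $\nabla$ is its Chern connection.

For $r<1/2$, the disc bundle $\Delta=\{v\in L:|v|<r\}$ is an embedded submanifold of $E\times E^2$. Let us compute the restriction of the flat symplectic form to $\Delta$. On $\C^2$ this form is $\frac12\,d\,\mathrm{Im}\langle dv,v\rangle$. On the complex manifold $L$, the tautological section $v$ of the pullback of $L$ is holomorphic, so
\[
\langle dv,v\rangle=\langle\nabla v,v\rangle=\partial|v|^2 .
\]
It follows that
\[
\omega|_\Delta=\tfrac i2\,dw\wedge d\bar w+\tfrac i2\,\partial\dbar|v|^2 .
\]
This is a $(1,1)$-form, and it is positive if $r$ is small. We fix such an $r$, and let
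\[
Q=E\times\Delta\times\{0\}\subset M,\qquad Q'=Q\cap\{|v|\leq r/2\}.
\]
The product complex structure $I$ of $E\times \Delta$ is compatible with $\omega|_Q$. It is not induced by $J_0$, since the line $L_w\subset\C^2$ does not vary holomorphically with $w$.

\medskip
\noindent{\em Step 2. A family of distributions.}
For $t\in[-1,1]$, let
\[
W_t=\ker(dw-t\,dz)\subset T_Q .
\]
The form $dw-t\,dz$ is holomorphic and nowhere zero on $(Q,I)$. Thus $W_t$ is an $I$-invariant subbundle of real rank $4$, depending smoothly on $t$. In particular it is symplectic.

The bundle $W_0$ is the sum of the tangent bundle of the first factor and of the tangent spaces to the fibers of $L$. These fibers are complex lines of $\C^2$. Consequently,
\begin{equation}\label{eq:atzero}
J_0W_0=W_0\qquad\text{and}\qquad I|_{W_0}=J_0|_{W_0}.
\end{equation}

\medskip
\noindent{\em Step 3. The structures $J_t$.}
Define a metric $h_t$ on $T_M|_Q=W_t\oplus W_t^\omega$ by declaring the two summands orthogonal, and by taking $\omega(\cdot,I\,\cdot)$ on $W_t$ and $g_0$ on $W_t^\omega$. It depends smoothly on $t$. By \eqref{eq:atzero}, we have $h_0=g_0$ along $Q$.

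Let $U$ be a tubular neighborhood of $Q$ with retraction $\tau:U\to Q$, and let $\chi:M\to[0,1]$ be a smooth function with compact support in $U$, equal to $1$ on $Q'$. Using the flat trivialization of $T_M$, we set
\[
g_t=(1-\chi)\,g_0+\chi\cdot(h_t\circ\tau),\qquad J_t=\mathcal{J}(g_t).
\]
This is a smooth family of compatible structures, and at $t=0$ we recover the flat metric and the standard structure $J_0$. By Lemma~\ref{lem:polar}, we have $J_t=I$ on $W_t$ at every point of $Q'$. Hence {\em every $I$-holomorphic curve contained in $Q'$ and tangent to $W_t$ is $J_t$-holomorphic.}

\medskip
\noindent{\em Step 4. The curves.}
Apply Lemma~\ref{lem:fock}~(1) to $L$, with $s=3/\sqrt\pi$. Choose $\delta>0$ such that $|\delta Sa|\leq r/2$ everywhere whenever $\|a\|_\infty\leq1$. For $t\neq0$ and $a\in[0,1]^F$, define $f_a:\C\to Q'$ by
\[
f_a(\zeta)=\big(z=\zeta/t,\ \ w=\zeta,\ \ v=\delta\,(Sa)(\zeta)\big).
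\]
This map is $I$-holomorphic and annihilates $dw-t\,dz$, so it is $J_t$-holomorphic.

The metrics $\omega(\cdot,J_t\,\cdot)$ are uniformly equivalent to $g_0$ for $|t|\leq1$, and $S$ is bounded with values in $\mathcal{C}^1(L)$. There are thus constants $C,c_0>0$, independent of $t$, $F$ and $a$, such that
\[
|df_a|\leq\frac{C}{|t|},\qquad \dist(f_a(\lambda),f_{a'}(\lambda))\geq c_0\,|a_\lambda-a'_\lambda|\quad(\lambda\in F).
\]
Lemma~\ref{lem:sampling} now gives $\mdim\B(M,J_t)\geq t^2/(Cs)^2$. \qed

\section{Annex. Interpolation and the $\dbar$-equation with a Gaussian weight}\label{sec:annex}

We prove Lemma~\ref{lem:fock}. All Hermitian metrics on $L$ are equivalent, so we may choose one with constant curvature. There is then a holomorphic trivialization of $p^*L$ in which the section represented by a function $\sigma$ has pointwise norm
\[
|\sigma(z)|\,e^{-\kappa|z|^2/2}.
\]

\subsection{Interpolation}
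For $\lambda\in\Lambda$, the entire function
\[
e_\lambda(z)=\exp\big(\kappa\bar\lambda z-\kappa|\lambda|^2/2\big)
\]
represents a section of pointwise norm $e^{-\kappa|z-\lambda|^2/2}$. Since $\kappa s^2\geq9$, we have
\[
\sup_{z\in\C}\sum_{\lambda\in\Lambda}e^{-\kappa|z-\lambda|^2/2}\leq\Big(2\sum_{j\geq0}e^{-9j^2/2}\Big)^2<5,
\qquad
\sum_{\lambda\neq0}e^{-\kappa|\lambda|^2/2}\leq\Big(\sum_{j\in\Z}e^{-9j^2/2}\Big)^2-1<\frac12 .
\]
Identify $\ell^\infty(\Lambda,L)$ with the space of bounded sequences by means of the unit vectors $e_\lambda(\lambda)$. By the first inequality, $S_0a=\sum_\lambda a_\lambda e_\lambda$ is a holomorphic section of norm at most $5\|a\|_\infty$. By the second one, the operator $K:a\mapsto(S_0a)|_\Lambda$ satisfies $\|K-\mathrm{id}\|\leq1/2$, so it is invertible. We take $S=S_0K^{-1}$. The Cauchy estimates in the lifted trivializations show that $S$ is bounded with values in $\mathcal{C}^1(L)$. This proves (1).

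\subsection{A right inverse of $\dbar$}
For $\eta\in\mathcal{C}^0(L)$, let
\[
G\eta(z)=\frac1\pi\int_\C\frac{e^{\kappa\bar\zeta(z-\zeta)}}{z-\zeta}\,\eta(\zeta)\,dA(\zeta),
\]
where $dA$ is the Lebesgue measure. We have
\[
\big|e^{\kappa\bar\zeta(z-\zeta)}\big|\,e^{-\kappa|z|^2/2}=e^{-\kappa|z-\zeta|^2/2}\,e^{-\kappa|\zeta|^2/2},
\qquad
\frac1\pi\int_\C\frac{e^{-\kappa|\zeta|^2/2}}{|\zeta|}\,dA(\zeta)=\sqrt{\frac{2\pi}{\kappa}} .
\]
Hence the integral converges absolutely, and $G$ is bounded for the supremum norm of sections. The numerator of the kernel is holomorphic in $z$ and equals $1$ at $z=\zeta$, while $1/(\pi z)$ is a fundamental solution of $\partial/\partial\bar z$. By Fubini's theorem, $\dbar G\eta=\eta$ in the sense of distributions. Finally, the interior Schauder estimate for $\partial/\partial\bar z$, applied in each lifted trivialization, gives
\[
\|G\eta\|_{\mathcal{C}^1(L)}\leq C\big(\|G\eta\|_\infty+\|\eta\|_{\mathcal{C}^0(L)}\big)\leq C'\|\eta\|_{\mathcal{C}^0(L)} .
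\]
This proves (2). \qed

\end{document}
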